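\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\oK}{\overline{K}}
\newcommand{\oY}{\overline{Y}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
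\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{thm}

\title{Families of log canonical pairs over special base manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A smooth family of canonically polarized manifolds over a special base is
  isotrivial. We extend this theorem to log smooth families of log canonical
  pairs with good minimal models, so that the fibers may be open manifolds of
  any non-negative logarithmic Kodaira dimension.

  Over a special base, the log canonical model of the fiber is constant. Up to
  crepant birational equivalence, so is the source of its Iitaka fibration,
  which is the whole minimal model when the Iitaka fibers are klt. If the
  logarithmic cotangent bundle of the base is not pseudo-effective, the whole
  minimal model is constant in this sense, whatever the Iitaka fibers are.
\end{abstract}

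\maketitle
\tableofcontents

\section{Introduction and statement of main result}

\subsection{Introduction}

Campana conjectured that a smooth family of canonically polarized manifolds
cannot vary over a special quasi-projective base, \cite{Cam11}. Jabbusch and
Kebekus proved this for bases of dimension at most three, \cite{JK11}, and Taji
in all dimensions, \cite{Taj16}. The class of fibers has since been enlarged in
two directions. Without boundary, Taji treats all manifolds with good minimal
models, \cite{Taj23}; see also \cite{Den19}. With boundary, Wei and Wu treat
pairs of log general type whose coefficients are less than one, \cite{WW20}.

For coefficient one, it is known that maximally varying families of log general
type have a base of log general type, \cite{WW18}. The recent preprints
\cite{Ope26a, Ope26b} concern the variation of projective fibers and the
additivity of the logarithmic Kodaira dimension.

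This paper allows coefficient one and arbitrary non-negative Kodaira dimension
at the same time. The new difficulty is that log canonical centers can dominate
the base of the Iitaka fibration. Every pluricanonical form then has a residue,
the associated Hodge structures are mixed, and the fibers can vary even though
all pluricanonical direct images are flat.

\subsection{Main result}

Let $Y$ be a complex quasi-projective manifold, and $\oY$ a smooth projective
compactification whose boundary $D$ has simple normal crossings.

\begin{defn}[Conditions on the base]
  The manifold $Y$ is \emph{special} if $\kappa(\sA) < p$ for every $p \geq 1$
  and every invertible $\sA \subseteq \Omega^p_{\oY}(\log D)$. The bundle
  $\Omega^1_{\oY}(\log D)$ is \emph{pseudo-effective} if, for an ample line
  bundle $H$, the sheaves $\Sym^i \Omega^1_{\oY}(\log D) \otimes H^{j}$ have
  non-zero sections for pairs $i,j>0$ with $i/j$ arbitrarily large.
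\end{defn}

\begin{setup}\label{setup}
  Let $f : X \to Y$ be smooth and projective, with connected fibers of
  dimension $n$. Let $B$ be a $\bQ$-divisor on $X$ with coefficients in $[0,1]$
  whose support has simple normal crossings relative to $Y$. Let $\oK$ be an
  algebraic closure of $K := \bC(Y)$, and $(F, B_F)$ the fiber over $\oK$.

  Assume that $(F,B_F)$ has a good minimal model $(F',B')$. In particular, $F
  \dasharrow F'$ is a birational contraction, $(F',B')$ is dlt, and there is a
  fibration $g : F' \to Z$ with $K_{F'}+B' \sim_{\bQ} g^*L$ for an ample
  $\bQ$-divisor $L$.
\end{setup}

We call $(Z,L)$ the \emph{log canonical model}. Let $S \subseteq F'$ be minimal
among the log canonical centers that dominate $Z$, and set $S := F'$ if there
is none. Adjunction gives a dlt pair $(S,B_S)$, the \emph{source} of $g$ in the
sense of \cite[Sect.~4.5]{Kol13}.

\begin{defn}[Constancy]
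  An object over $\oK$ is \emph{constant} if it comes from $\bC$ by base
  change. A pair is \emph{birationally constant} if it is crepant birational to
  a constant pair.
\end{defn}

\begin{thm}[Isotriviality for log canonical pairs]\label{thm:main}
  In Setup~\ref{setup}, the following holds.
  \begin{enumerate}
  \item If $Y$ is special, then $(Z,L)$ is constant and $(S,B_S)$ is
    birationally constant.
  \item If $Y$ is special and the general fiber of $g$ is klt, then $(F',B')$
    is birationally constant.
  \item If $\Omega^1_{\oY}(\log D)$ is not pseudo-effective, then $(F',B')$ is
    birationally constant.
  \end{enumerate}
\end{thm}

The condition in (2) holds if $\lfloor B \rfloor = 0$, and also if the fibers
are of log general type. The isotriviality theorems of \cite{JK11, Taj16,
Taj23, WW20} are therefore special cases.

\begin{cor}\label{cor:main}
  In Setup~\ref{setup}, suppose that $Y$ is the affine line, or a projective
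  manifold that is rationally connected, strict Calabi-Yau, or irreducible
  symplectic. Then the minimal models of any two general fibers are crepant
  birational.
\end{cor}

\begin{rem}[Scope of the result]
  The fibers need not be isomorphic, even if $K_F+B_F \sim 0$ and $Y$ is an
  elliptic curve. An example is the family of ruled surfaces $\mathbb P(\sO
  \oplus \sL_y)$ with their two distinguished sections, where $\sL_y$ runs
  through the line bundles of degree zero on an elliptic curve.

  That family is birationally constant. We do not know whether $(F',B')$ is
  birationally constant over \emph{every} special base. The case left open by
  Theorem~\ref{thm:main} is the one where $S \neq F'$ and
  $\Omega^1_{\oY}(\log D)$ is pseudo-effective.
\end{rem}

\subsection{Outline of the paper}

A root $\sigma$ of a log pluricanonical form on $F$ is a logarithmic form on a
cyclic cover. Part~\ref{P1} studies the Higgs field $\theta$ on $\sigma$ by the
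method of Viehweg and Zuo, \cite{VZ02}. The passage from symmetric
differentials to non-specialness follows \cite{JK11, Taj16}.

Part~\ref{P2} contains the two main steps. Section~\ref{sec:cbf} constructs a
form $\sigma$ which is positive in all directions in which its residue along
$S$ varies. It builds on the canonical bundle formula of Ambro and
Fujino-Gongyo, \cite{Amb05, FG14}. Section~\ref{sec:torelli} shows that the
equation $\theta\sigma = 0$ forces birational constancy. Producing vector
fields from this equation is an idea of Kawamata, \cite{Kaw85}, and we control
them with a variant of Bogomolov's covering trick. Part~\ref{P3} combines these
results.

\part{LOGARITHMIC FORMS IN FAMILIES}\label{P1}

\section{Hodge theory over function fields}

Let $k$ be an algebraically closed field of finite transcendence degree over
$\bC$.

\begin{notation}[Models and valuations]
  A \emph{model} of $k$ is a complex projective manifold whose function field
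  has algebraic closure $k$. A \emph{valuation} of $k$ always means one that
  restricts, on some model, to a positive multiple of the order along a prime
  divisor $\{t=0\}$. If $t, y_2, \ldots, y_d$ are coordinates there, set
  $$
  \vol_\nu := \tfrac{dt}{t} \wedge dy_2 \wedge \cdots \wedge dy_d.
  $$
  This form depends only on the valuation $\nu$, up to a unit. The
  \emph{logarithmic order} of a top form $u \cdot \vol_\nu$ is $\nu(u)$. The
  restriction of $\nu$ to an algebraically closed subfield is trivial or again
  a valuation in this sense.
\end{notation}

If $U$ is a smooth variety over $k$, then $H^n(U)$ defines an admissible
variation of mixed Hodge structure on an open subset of a model. A
\emph{variation over $k$} is a subquotient $\bV$ of a Tate twist of such a
variation. We pass freely to higher models. We may thus assume that the
boundary is snc and that the local monodromies are unipotent.

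The $k$-vector space $E(\bV) := \Gr_F \bV$ carries commuting Higgs operators
$\theta_\xi$, one for each derivation $\xi$ of $k/\bC$. For every valuation
$\nu$, Deligne's canonical extension gives a lattice in $E(\bV)$, and hence an
order $\nu(e)$ for $e \in E(\bV)$. The following facts are standard; see
\cite{SZ85, Kas86, FF14} for the first three and \cite{Zuo00, PW16} for the
last.

\begin{fact}\label{fact}
  \begin{enumerate}
  \item The lattice is an exact functor of $\bV$ and commutes with pull-back.
    In particular, morphisms do not decrease orders, and injective morphisms
    preserve them.
  \item The Higgs field has at most logarithmic poles.
  \item The lattice of $H^n(U)$ is the Hodge cohomology of the relative
    logarithmic forms on a semistable model. In particular, a logarithmic top
    form $\sigma$ on $U$ has $\nu(\sigma) \geq 0$ if and only if $\vol_\nu
    \wedge \sigma$ has non-negative logarithmic order at every valuation of
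    $\overline{k(U)}$ that extends $\nu$.
  \item If $\bV$ is pure and $\sN$ is a subbundle of its extended Higgs bundle
    with $\theta(\sN) = 0$, then $\sN^*$ is weakly positive.
  \end{enumerate}
\end{fact}

We also use that a non-zero logarithmic form has non-zero cohomology class on
every dense open set where it is regular, \cite{Del71}.

\begin{notation}[Root covers]
  Let $(V,B_V)$ be a projective log canonical pair over $k$, and $s \neq 0$ a
  section of $m(K_V+B_V)$, with $m$ sufficiently divisible. Let $U_s$ be the
  \'etale $\mu_m$-cover of $V_{\rm reg} \setminus (\supp B_V \cup \dv s)$
  obtained by taking an $m^{\rm th}$ root $\sigma$ of $s$. Then $\sigma$ is a
  logarithmic top form. We call it \emph{integral} if $\nu(\sigma) \geq 0$ for
  all valuations of $k$. By Fact~\ref{fact}(3), this property is unaffected by
  shrinking $U_s$ or passing to a cover.
\end{notation}

\begin{notation}[Residues]
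  If $(V,B_V)$ is dlt and $S$ is a log canonical center, the pair is snc at the
  generic point of $S$. Suppose that $s$ does not vanish along $S$. Iterated
  residues then give a morphism from $H^{\dim V}(U_s)$ to a Tate twist of the
  cohomology of a cover of an open subset of $S$. It sends $\sigma$ to a
  non-zero constant multiple of a root $\sigma_S$ of $s|_S$. For $S = V$, set
  $\sigma_S := \sigma$.
\end{notation}

\section{Viehweg-Zuo sheaves}

In this section we maintain Setup~\ref{setup}, and $\sigma$ is a root of a
non-zero section $s$ of $m(K_F+B_F)$.

\begin{prop}[Regularity of the Higgs field]\label{prop:reg}
  Let $\nu$ be a valuation of $\oK$ lying over a prime divisor $P \subset \oY$.
  If $\xi_1, \ldots, \xi_j$ are sections of $T_{\oY}(-\log D)$ at the generic
  point of $P$, then
  $$
  \nu(\theta_{\xi_1} \cdots \theta_{\xi_j} \sigma) \geq \nu(\sigma).
  $$
\end{prop}
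\begin{proof}
  For $P \subseteq D$ this is Fact~\ref{fact}(2). Otherwise, rescale so that
  $\nu(\sigma) = 0$. Let $\sO$ be the valuation ring of $\nu$ in a sufficiently
  large finite extension of $K$. Since $X_{\sO}$ is smooth over $\sO$,
  Fact~\ref{fact}(3) shows that $s$ has no pole along its special fiber.

  Choose a semistable model $\overline U$ of $U_s$ with a morphism $\psi :
  \overline U \to X_{\sO}$. Locally, $\sigma$ is the product of a regular
  function with the pull-back of a generator of $\Omega^n_{X/Y}(\log \lceil B
  \rceil)$. Contraction with $\sigma$ therefore defines morphisms
  $$
  \psi^* {\textstyle \bigwedge^j} T_{X/Y}(-\log \lceil B \rceil) \to
  \Omega^{n-j}_{\overline U/\sO}(\log).
  $$
  On the generic fiber, pull-back of forms respects the exact sequences whose
  connecting maps define $\theta$. Up to sign, $\theta_{\xi_1} \cdots
  \theta_{\xi_j} \sigma$ is thus the image of the cup product of the
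  Kodaira-Spencer classes of $\xi_1, \ldots, \xi_j$. These classes are regular
  along $P$, because the family is log smooth. The image lies in the lattice by
  Fact~\ref{fact}(3).
\end{proof}

\begin{prop}[Consequences for the base]\label{prop:base}
  Assume that $\sigma$ is integral.
  \begin{enumerate}
  \item If $\theta\sigma \neq 0$, then $\Omega^1_{\oY}(\log D)$ is
    pseudo-effective.
  \item Let $k_0 \subseteq \oK$ be algebraically closed, with a non-empty
    transcendence basis $h_1, \ldots, h_e$ over $\bC$ such that all $h_i\sigma$
    are integral. Suppose that a morphism $H^n(U_s) \to \bV$ sends $\sigma$ to
    a class $\eta \neq 0$, and that $\eta$ and a subvariation $\bV_0 \subseteq
    \bV$ containing it are defined over $k_0$. Then $\Omega^1_{\oY}(\log D)$ is
    pseudo-effective and $Y$ is not special.
  \end{enumerate}
\end{prop}
\begin{proof}
  \emph{Step 1: construction of differentials.} In case (1), set $k_0 := \oK$,
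  $\bV_0 := H^n(U_s)$, $\eta := \sigma$ and $e := 0$. In both cases, choose a
  model $Y_0$ of $k_0$ on which the functions $1, h_1, \ldots, h_e$ generate an
  invertible sheaf $\sA$.

  Let $j$ be maximal such that some $\theta_{\xi_1} \cdots \theta_{\xi_j}\eta$
  is non-zero. Take the smallest step of the weight filtration of $\bV_0$ that
  contains all these classes, and project them to its pure quotient. After
  blowing up $Y_0$, the projections generically span a subbundle $\sN \neq 0$
  with $\theta(\sN) = 0$. Dualizing gives a generically injective rational map
  $$
  \iota : \sN^* \otimes \sA \dasharrow \Sym^j \Omega^1_{Y_0}.
  $$

  Let $\nu$ lie over a prime divisor of $\oY$. If $u$ is a local section of
  $\sA$ at the center of $\nu$, then $\nu(u\sigma) \geq 0$. By
  Proposition~\ref{prop:reg} and Fact~\ref{fact}(1), the map $\iota$ sends
  local sections at that center to tensors which are regular at $\nu$, as
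  sections of $\Sym^j \Omega^1_{\oY}(\log D)$. It follows that every global
  section of $\Sym^\ell(\sN^* \otimes \sA)$ gives a tensor whose norm, the
  product of its conjugates over $K$, is a global logarithmic symmetric
  differential on $\oY$. The same holds after twisting with a line bundle from
  $\oY$.

  \emph{Step 2: proof of (1).} Here $j \geq 1$, and we may assume that $Y_0$
  maps to $\oY$. The pull-back of an ample $H$ is big. By Fact~\ref{fact}(4),
  for every $a$ there is a $b$ such that $\Sym^{ab}\sN^* \otimes H^b$ is
  generically generated. Taking norms gives a non-zero section of
  $$
  \Sym^{abjq} \Omega^1_{\oY}(\log D) \otimes H^{bq}, \qquad q :=
  \deg(Y_0/\oY).
  $$

  \emph{Step 3: proof of (2).} Here $\sA$ is big, so $\Sym^\ell(\sN^* \otimes
  \sA) \otimes \sA^{-1}$ is generically generated for some $\ell$. We obtain a
  non-zero symmetric differential $\tau$ of $k_0$ such that the norms of $\tau$
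  and of $(h_i - c)\tau$, for $c \in \bC$, are sections of one sheaf $\Sym^N
  \Omega^1_{\oY}(\log D)$.

  These sections are proportional. Let $k \subseteq K$ be the algebraic closure
  in $K$ of the field generated by their ratios. It contains the coefficients
  of the characteristic polynomials of the $h_i$. Hence $\overline k$ contains
  all conjugates of $k_0$, and our sections are symmetric differentials of the
  field $k$. Since $k \neq \bC$, we have $N>0$. This proves pseudo-effectivity.

  Suppose that $Y$ is special. As in \cite[Sect.~10]{JK11}, blow up $\oY$ and
  add exceptional divisors to $D$, so that $k$ defines a fibration $\oY \to Q$
  satisfying \cite[Assumption~5.4]{JK11}. The pair stays special, and its
  orbifold base $(Q,\Delta_Q)$ is special by \cite[Cor.~5.6]{JK11}. By
  \cite[Cor.~5.8]{JK11}, our sections descend to a big rank-one sheaf of
  symmetric orbifold differentials on $(Q,\Delta_Q)$. However, an snc pair is
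  of general type as soon as a tensor power of its orbifold cotangent bundle
  contains a big line bundle, \cite[Thm.~7.11]{CP19}. As $\dim Q>0$, this is a
  contradiction.
\end{proof}

\part{THE IITAKA FIBRATION}\label{P2}

\section{Construction of integral forms}\label{sec:cbf}

We say that $\sigma_S$ \emph{descends} to an algebraically closed field $k_0
\subseteq \oK$ if, on some generically finite cover of $S$, it is the pull-back
under a generically finite map of a top form on a variety, both defined over
$k_0$.

\begin{prop}\label{prop:cbf}
  In Setup~\ref{setup}, there is an algebraically closed field $\bC \subseteq
  k_0 \subseteq \oK$ with the following properties.
  \begin{enumerate}
  \item There are a root $\sigma$ of a non-zero log pluricanonical form on $F$
    and a transcendence basis $(h_i)$ of $k_0$ such that $\sigma$ and all
    $h_i\sigma$ are integral, and such that $\sigma_S$ descends to $k_0$.
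  \item If $k_0 = \bC$, then $(Z,L)$ is constant. Moreover, there is a complex
    vector space $\Lambda \neq 0$ of constant sections of some $mL$, defining a
    birational map, such that for all $0 \neq s \in \Lambda$ the root $\sigma$
    is integral, and $\sigma_S$ descends to $\bC$ and has no poles on a smooth
    projective model of its root cover.
  \end{enumerate}
\end{prop}
\begin{proof}
  \emph{Step 1: the relative volume form.} Let $\mathfrak z$ be the algebraic
  closure of $\oK(Z)$, and $(G,B_G)$ the fiber of $g$ over $\mathfrak z$. Let
  $\omega$ be a root of a generator of $m(K_G+B_G) \sim 0$. Its residue
  $\omega_S$ is the corresponding form on a component $G_S$ of the fiber of $S
  \to Z$. By minimality of $S$, the pair induced on $G_S$ is klt. We claim that
  \begin{equation}\label{eq:res}
    \nu(\omega) = \nu(\omega_S) \quad \text{for all valuations $\nu$ of
      $\mathfrak z$.}
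  \end{equation}
  A logarithmic top form on the root cover with the same character as $\omega$
  is $u\omega$, for a function $u$ on $G$ without poles. Thus $\omega$ spans an
  eigenspace of the top Hodge piece. The direct sum of the $\mu_m$-translates
  of the residue map is an equivariant morphism, and is injective on this
  eigenspace. Exactness in Fact~\ref{fact}(1) gives \eqref{eq:res}.

  \emph{Step 2: the canonical bundle formula.} Choose $\omega$ such that a
  power is defined over $\oK(Z)$. By Fact~\ref{fact}(3), the b-divisor $\dv
  \omega$ with coefficients $\nu(\omega)$ represents the moduli b-divisor of
  the lc-trivial fibration obtained by spreading $g$ out over $\bC$. It is
  b-nef and abundant, \cite[Thm.~1.1]{FG14}. That is, for a suitable finite
  extension $K_1/K$ there are a complex projective manifold $\cZ$ with function
  field $K_1(Z)$, a fibration $\pi : \cZ \to N$, and a nef and big
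  $\bQ$-divisor $M$ on $N$, such that $\dv\omega \sim_{\bQ} \pi^*M$ on $\cZ$
  and on all higher models.

  Given an effective $\Delta_N \sim_{\bQ} M$, we can rescale $\omega$ so that
  $\dv\omega = \pi^*\Delta_N$. Then $\omega$ and $\omega_S$ are integral over
  $\mathfrak z$. We claim that
  \begin{equation}\label{eq:desc}
    \text{$G_S$ and $\omega_S$ are defined over $\overline{\bC(N)}$.}
  \end{equation}
  By \cite[Thm.~3.3]{Amb05}, the klt pair $G_S$ is defined over an
  algebraically closed field over which its moduli b-divisor is nef and big. By
  \eqref{eq:res}, this field and $\overline{\bC(N)}$ describe the Iitaka
  fibration of the same b-divisor, so they agree. The ratio of $\omega_S$ and a
  volume form defined over this field has a divisor that is vertical over $N$.
  The ratio is therefore algebraic over $\bC(N)$, proving \eqref{eq:desc}.

  We may assume that $\cZ$ maps to a model of $\oK$, and that the geometric
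  generic fiber is a resolution $\mu : \widetilde Z \to Z$. The canonical
  bundle formula reads
  $$
  \mu^*L \sim_{\bQ} K_{\widetilde Z} + \Gamma + \pi^*\Delta_N.
  $$
  The discriminant $\Gamma$ has coefficients at most one, its negative part is
  $\mu$-exceptional, and we may assume that its support is snc. Writing $s =
  s_Z \otimes \omega^m$ identifies the sections of $m(K_{F'}+B')$ with
  \begin{equation}\label{eq:ring}
    H^0\bigl(Z,\, m(K_Z + \mu_*(\Gamma + \pi^*\Delta_N))\bigr).
  \end{equation}
  On the level of roots, $\sigma = \sigma_Z \wedge \omega$ and $\sigma_S =
  \sigma_Z \wedge \omega_S$.

  \emph{Step 3: a klt pair on the base.} Let $\Gamma^+$ be the positive part of
  $\Gamma$. For a small rational $\delta>0$, set
  $$
  \Delta := (1-\delta)(\Gamma^+ + \pi^*\Delta_N).
  $$
  The class of $K_{\widetilde Z}+\Delta$ does not depend on the choice of
  $\Delta_N$, and is close to $\mu^*L + (\Gamma^+ - \Gamma)$. Augmented base
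  loci do not grow under small perturbations, \cite[Cor.~1.6]{ELMNP06}. We can
  thus fix $\delta$ such that $K_{\widetilde Z}+\Delta$ is big and its
  augmented base locus lies in the exceptional set of $\mu$.

  Next we choose $\Delta_N$. Take a transcendence basis $(\varphi_i)$ of
  $\bC(N)$ given by general very ample pencils. Choose an effective
  $\bQ$-divisor $E_N$ whose support contains the members $\varphi_i = 0, 1,
  \infty$, and such that $M - E_N$ is ample. For small $\varepsilon>0$, let
  $\Delta_N$ be the sum of $\varepsilon E_N$ and a general effective
  representative, with small coefficients, of the ample class $M - \varepsilon
  E_N$. Then $(\widetilde Z, \Delta)$ is klt.

  Let $(Z^c,\Delta^c)$ be its log canonical model, \cite{BCHM10}. By the choice
  of $\delta$, the map $Z^c \dasharrow Z$ is a birational contraction. Sections
  of $m(K_{Z^c}+\Delta^c)$ lie in the space \eqref{eq:ring}.

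  \emph{Step 4: proof of (1).} By \cite{KP17}, the pair $(Z^c,\Delta^c)$ is
  defined over an algebraically closed field $k_1 \subseteq \oK$ such that it
  extends to a stable family of maximal variation over a model of $k_1$. Since
  its general fiber is klt, the sufficiently divisible log pluricanonical
  direct images of that family are big, \cite[Thm.~8.1]{KP17}. We find a
  section $s_Z \neq 0$ and a transcendence basis $(h_i)$ of $k_1$ such that
  $s_Z$ and all $h_i^m s_Z$ are global relative forms on the family.

  Over a discrete valuation ring, a stable family remains log canonical when
  the special fiber is added to the boundary. Hence $\sigma_Z$ and the
  $h_i\sigma_Z$ are integral. Since $\omega$ is integral, two applications of
  Fact~\ref{fact}(3) show that $\sigma$ and the $h_i\sigma$ are integral.

  Suppose first that $\widetilde Z \to N$ is non-constant, and set $k_0 :=
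  k_1$. The $\varphi_i$ are non-constant on $Z^c$. The divisors of $\varphi_i$
  and $\varphi_i - 1$ are supported in $\Delta^c$, so they are defined over
  $k_1$. Write $\varphi_i = cu$ and $\varphi_i - 1 = c'u'$, with $c,c' \in \oK$
  and $u,u' \in k_1(Z^c)$. The linear equation $cu - c'u' = 1$ determines
  $(c,c')$ uniquely, so $c \in k_1$. Thus $\bC(N)$ is algebraic over
  $k_0(Z^c)$.

  If $\widetilde Z \to N$ is constant, then $\bC(N) \subseteq \oK$. Let $k_0$
  be the algebraic closure of $k_1 \cdot \bC(N)$. For small rational $c>0$ we
  have $\Delta_N + c \dv \varphi_i \geq 0$, so the forms $\varphi_i^c\sigma$
  are integral as well. The $h_i$ and the $\varphi_i^c$ together contain a
  transcendence basis of $k_0$.

  In both cases, $\sigma_S = \sigma_Z \wedge \omega_S$ descends to $k_0$ by
  \eqref{eq:desc}.

  \emph{Step 5: proof of (2).} Now $(Z^c,\Delta^c)$ is constant. Let $Z_1$ be a
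  constant resolution of $Z^c$. We claim that every prime divisor $E$
  contracted by $Z_1 \dasharrow Z$ is constant. Otherwise $E$ has infinitely
  many conjugates under ${\rm Aut}(\oK/\bC)$, all algebraically equivalent to
  $E$. One of them is not contracted. A general complete intersection curve in
  $Z$ meets that conjugate but not $E$, which is absurd.

  The space \eqref{eq:ring} consists of the $m$-canonical forms on $Z_1$ with
  arbitrary poles along the contracted divisors, and with prescribed pole
  orders along certain components of $\Delta^c$. It is therefore defined over
  $\bC$, compatibly with multiplication. Hence $(Z,L)$ is constant.

  Let $\Lambda$ be the space of constant sections of $m(K_{Z^c}+\Delta^c)$, for
  $m$ large and divisible. Integrality and descent follow as in Step~4. It
  remains to see that $\sigma_S$ has positive logarithmic order along each
  prime divisor over $S$. If the divisor dominates $Z$, this holds because
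  $G_S$ is klt. If it does not, then $\sigma_Z$ has positive logarithmic order
  at the induced valuation, because $(Z^c,\Delta^c)$ is klt. We conclude by
  integrality of $\omega_S$.
\end{proof}

\section{A criterion for birational constancy}\label{sec:torelli}

We will construct local analytic trivializations. The following lemma is used
to make them algebraic.

\begin{lem}[Countability of twisted forms]\label{lem:count}
  Let $Z^\circ$ be a smooth complex variety, and $\sG$ a smooth group scheme
  over $Z^\circ$. Assume that its component group is finite \'etale, and that
  its identity component is an extension of an abelian scheme by a torus. Then
  the image of $H^1_{\text{\'et}}(Z^\circ,\sG)$ in $H^1(\bC(Z^\circ),\sG)$ is
  countable.
\end{lem}
\begin{proof}
  There are only finitely many torsors under the component group. By twisting,
  we may therefore assume that $\sG$ is an extension of an abelian scheme $A$
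  by a torus $T$.

  Rational sections of $A$-torsors over a smooth base are regular. Thus
  $H^1(Z^\circ,A)$ injects into the torsion group $H^1(\bC(Z^\circ),A)$. Its
  $r$-torsion is a quotient of the finite group $H^1(Z^\circ,A[r])$, so
  $H^1(Z^\circ,A)$ is countable.

  By Hilbert's Theorem~90, some $r>0$ annihilates $H^1(\bC(Z^\circ),T)$. The
  image of $H^1(Z^\circ,T)$ in that group is thus a quotient of
  $H^1(Z^\circ,T)/r \subseteq H^2(Z^\circ,T[r])$, and is finite. The long exact
  sequence finishes the proof.
\end{proof}

\begin{prop}\label{prop:torelli}
  Let $(V,B_V)$ be a projective dlt pair over $\oK$, and $g : V \to Z$ a
  surjection onto a constant normal polarized variety $(Z,L)$, with $m(K_V+B_V)
  \sim g^*(mL)$ and $m \geq 2$. Let $S$ be $V$, or a log canonical center that
  dominates $Z$. Let $\Lambda \neq 0$ be a complex vector space of constant
  sections of $mL$ that defines a birational map. Fix an open set $V_1
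  \subseteq V_{\rm reg} \setminus \supp B_V$ whose complement there has
  codimension at least two. Assume the following for general $s \in \Lambda$.
  \begin{enumerate}
  \item We have $\theta\sigma = 0$ in the cohomology of $U_s|_{V_1}$.
  \item On some dense open subset of its root cover, the class of $\sigma_S$ is
    flat for the Gauss-Manin connection $\nabla$.
  \end{enumerate}
  Then $(V,B_V)$ is birationally constant.
\end{prop}
\begin{proof}
  \emph{Step 1: lifting derivations.} Take a resolution $\widetilde V \to V$
  that is an isomorphism over the complement of the base locus of $\Lambda$ in
  $V_1$. We may assume that the complement $\Sigma \subset \widetilde V$ of
  this open set is an snc divisor, and that the moving part of $\Lambda$ is
  free. Let $s,s' \in \Lambda$ be general, with moving parts $H,H'$. Then
  $\Sigma+H+H'$ is snc. Set $\varphi := s'/s$ and $\sigma' :=
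  \varphi^{1/m}\sigma$.

  Let $\xi$ be a derivation of $\oK/\bC$. Choose local lifts $\xi_i$ to
  $\widetilde V$ that are tangent to $\Sigma+H+H'$. Let $\sL$ be the sheaf of
  regular functions on the normalized root cover that have the same character
  as $\sigma$. By \cite[Sect.~3]{EV92}, the class $\theta_\xi\sigma$ lies in
  $$
  H^1\bigl(\widetilde V,\, \Omega^{\dim V-1}_{\widetilde V}(\log (\Sigma+H))
  \otimes \sL\bigr).
  $$
  It is represented by the cocycle $(\xi_i - \xi_j) \lrcorner \sigma$. As it
  vanishes, there are rational vector fields $v_i$ such that the $v_i \lrcorner
  \sigma$ are local sections of this sheaf, and such that the $\xi_i + v_i$
  glue to a derivation $\xi'$ of $\oK(V)$.

  Let $Z^\circ \subseteq Z$ be the constant open set where $s \neq 0$. We claim
  that $\xi'$ is regular and tangent to $B_V$ on $g^{-1}(Z^\circ)$. It suffices
  to check this along prime divisors. Outside $B_V$, the form $\sigma$ has
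  neither zero nor pole, and the claim is clear. Along a component with
  coefficient $b>0$, it has logarithmic order $1-b<1$. The coefficients of
  $v_i$ in a logarithmic frame then have integral order greater than $-1$, so
  they are regular.

  \emph{Step 2: the lift preserves $s$ and $g$.} Sections of $\sL$ vanish to
  order at least $1/m$ along $H$. Consequently $v_i \lrcorner \sigma' =
  \varphi^{1/m} (v_i \lrcorner \sigma)$ has at most logarithmic poles. The
  formula
  $$
  \Lie_{\xi'}\sigma' = \Lie_{\xi_i}\sigma' + d(v_i \lrcorner \sigma')
  $$
  shows that $\Lie_{\xi'}\sigma'$ is a logarithmic form. The same holds for
  $\Lie_{\xi'}\sigma$. Write these forms as $a'\sigma'$ and $a\sigma$. They
  represent $\nabla_\xi\sigma'$ and $\nabla_\xi\sigma$.

  By Step~1, the functions $a$ and $a'$ are regular on the generic fiber of
  $g$, so each is zero or a unit there. The residues of $a\sigma$ and
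  $a'\sigma'$ along $S$ are logarithmic forms whose classes vanish by
  assumption (2). They are therefore zero, and $a = a' = 0$. It follows that
  $\xi'(\varphi) = m\varphi(a'-a) = 0$.

  As $s'$ varies, the functions $\varphi$ generate the field $\bC(Z)$ of
  constant rational functions. Thus $\xi'$ annihilates both $s$ and $\bC(Z)$.

  \emph{Step 3: integration.} Regard $Z$ as a complex variety. Spread $V$ out
  to a family $V_y \to Z$ over a smooth connected variety $Y_1$ with \'etale
  coordinates. After shrinking $Y_1$, Steps~1 and~2 lift the coordinate vector
  fields to vector fields that are regular over $Z^\circ$, and that preserve
  $s$ and the map to $Z^\circ$.

  The fibers over $Z^\circ \times Y_1$ are compact, so these fields can be
  integrated along paths in $Y_1$. Any two members $V_y$, $V_{y_0}$ are
  therefore isomorphic over analytic neighborhoods of all points of $Z^\circ$.
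  The isomorphisms preserve $s$, and also the numerical class of a fixed
  polarization on the fibers.

  \emph{Step 4: algebraization.} Fix $y_0$. Shrink $Z^\circ$, and divide $s$ by
  a nowhere vanishing $m$-canonical form on $Z^\circ$ to obtain forms on the
  fibers. Let $\sG \to Z^\circ$ be the group scheme of those automorphisms of
  the fibers of $V_{y_0}$ that preserve this form and the numerical
  polarization. It is of finite type.

  Its general fiber contains no additive group. Indeed, a non-trivial additive
  action is birationally a translation in a coordinate $x$. An invariant
  $m$-canonical form has a pole of order $2m$ along $x = \infty$, contrary to
  log canonicity. The identity component is thus semi-abelian. After shrinking
  $Z^\circ$, independently of $y$, Lemma~\ref{lem:count} applies to $\sG$.

  By Step~3, the scheme of such fiberwise isomorphisms from $V_{y_0}$ to $V_y$
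  is a $\sG$-torsor over $Z^\circ$. The pairs $(V_y,s_y)$ therefore fall into
  countably many classes under birational equivalence over $Z$. Choose
  representatives for these classes. The graphs of birational maps to the
  representatives are parametrized by countably many constructible subsets of
  relative Hilbert schemes. Since $\bC$ is uncountable, one of these subsets
  dominates $Y_1$.

  We obtain a birational map over $Z$ from $V$ to a constant $V_{y_1}$ that
  preserves $s$. On a common resolution, the pull-backs of both log canonical
  divisors equal $\frac1m$ times the divisor of the rational form $s$, minus
  $\frac1m$ times the pull-back of its zero divisor on $Z$. The map is
  therefore crepant.
\end{proof}

\part{PROOF OF THE MAIN RESULT}\label{P3}

\section{Proof of Theorem~\ref{thm:main}}

Assume that $Y$ is special, or that $\Omega^1_{\oY}(\log D)$ is not
pseudo-effective. Let $k_0$ and $\sigma$ be given by
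Proposition~\ref{prop:cbf}.

\subsection{The log canonical model}

Set $r := \dim S$. Since $\sigma_S$ descends to $k_0$, there are a cover $U'$
of an open subset of $S$, a smooth variety $V_0$ over $k_0$, and morphisms
$$
H^n(U_s) \longrightarrow H^r(U')(r-n) \longleftarrow H^r(V_{0,\oK})(r-n),
$$
such that the image $\eta$ of $\sigma$ comes from a class defined over $k_0$.
The class $\eta$ is represented by a non-zero logarithmic form, so $\eta \neq
0$.

The image $\bV_0$ of the second morphism is defined over $k_0$. To see this,
choose models of $\oK$ and $k_0$ such that the map between them has connected
general fibers. It is then surjective on fundamental groups of suitable open
sets, so quotients of pulled-back variations are pulled back.

If $k_0 \neq \bC$, Proposition~\ref{prop:base}(2) contradicts our assumption on
$Y$. Hence $k_0 = \bC$, and Proposition~\ref{prop:cbf}(2) shows that $(Z,L)$ is
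constant. Let $\Lambda$ be the space constructed there. For $0 \neq s \in
\Lambda$, the form $\sigma_S$ descends to $\bC$. Pull-back along a finite
\'etale cover is injective on cohomology, so $\sigma_S$ is flat on a dense open
subset of its root cover. This is assumption (2) of
Proposition~\ref{prop:torelli}.

\subsection{The source}

The form $\sigma_S$ is holomorphic on a smooth compactification $\overline U$
of its root cover. The kernel of the restriction from $H^r(\overline U)$ to a
dense open set has no $(r,0)$-part. By semisimplicity, this kernel has a
complement. The complement contains $\sigma_S$, and hence $\theta\sigma_S$. It
follows that $\theta\sigma_S = 0$ already in $H^r(\overline U)$.

Both assumptions of Proposition~\ref{prop:torelli} thus hold for $V = S$, and
the source is birationally constant. This proves Assertion~(1). If the general
fiber of $g$ is klt, then $S = F'$, which gives Assertion~(2).

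\subsection{The minimal model}

Assume that $\Omega^1_{\oY}(\log D)$ is not pseudo-effective. For $0 \neq s \in
\Lambda$ the root $\sigma$ is integral, so Proposition~\ref{prop:base}(1) gives
$\theta\sigma = 0$ on the root cover of $F$.

Since $F \dasharrow F'$ is a birational contraction, $F \setminus \supp B_F$
and $F'_{\rm reg} \setminus \supp B'$ share an open set $V_1$ whose complement
in the latter has codimension at least two. Restricting to $V_1$ gives
assumption (1) of Proposition~\ref{prop:torelli} for $V = F'$. Assertion~(3)
follows. \qed

\subsection{Proof of Corollary~\ref{cor:main}}

In each case the logarithmic cotangent bundle is not pseudo-effective. For the
affine line it is $\sO_{\mathbb P^1}(-1)$. For a rationally connected manifold,
restrict to a covering family of very free rational curves. The remaining two
cases are \cite[Thm.~1.6]{HP19}. Apply Theorem~\ref{thm:main}(3) and specialize
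the resulting crepant birational map to general fibers. \qed

\begin{thebibliography}{ELMNP06}

\bibitem[Amb05]{Amb05} F.~Ambro, \emph{The moduli b-divisor of an lc-trivial
  fibration}, Compos. Math. \textbf{141} (2005).

\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan,
  \emph{Existence of minimal models for varieties of log general type},
  J.~Amer. Math. Soc. \textbf{23} (2010).

\bibitem[Cam11]{Cam11} F.~Campana, \emph{Orbifoldes g\'eom\'etriques
  sp\'eciales et classification bim\'eromorphe des vari\'et\'es
  k\"ahl\'eriennes compactes}, J.~Inst. Math. Jussieu \textbf{10} (2011).

\bibitem[CP19]{CP19} F.~Campana and M.~P\u{a}un, \emph{Foliations with positive
  slopes and birational stability of orbifold cotangent bundles}, Publ. Math.
  IH\'ES \textbf{129} (2019).

\bibitem[Del71]{Del71} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math.
  IH\'ES \textbf{40} (1971).

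\bibitem[Den19]{Den19} Y.~Deng, \emph{Hyperbolicity of coarse moduli spaces and
  isotriviality for certain families}, arXiv:1908.08372.

\bibitem[ELMNP06]{ELMNP06} L.~Ein, R.~Lazarsfeld, M.~Musta\c{t}\u{a},
  M.~Nakamaye and M.~Popa, \emph{Asymptotic invariants of base loci}, Ann.
  Inst. Fourier \textbf{56} (2006).

\bibitem[EV92]{EV92} H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing
  theorems}, Birkh\"auser, 1992.

\bibitem[FF14]{FF14} O.~Fujino and T.~Fujisawa, \emph{Variations of mixed Hodge
  structure and semipositivity theorems}, Publ. RIMS \textbf{50} (2014).

\bibitem[FG14]{FG14} O.~Fujino and Y.~Gongyo, \emph{On the moduli b-divisors of
  lc-trivial fibrations}, Ann. Inst. Fourier \textbf{64} (2014).

\bibitem[HP19]{HP19} A.~H\"oring and T.~Peternell, \emph{Algebraic
  integrability of foliations with numerically trivial canonical bundle},
  Invent. Math. \textbf{216} (2019).

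\bibitem[JK11]{JK11} K.~Jabbusch and S.~Kebekus, \emph{Families over special
  base manifolds and a conjecture of Campana}, Math.~Z. \textbf{269} (2011),
  arXiv:0905.1746.

\bibitem[Kas86]{Kas86} M.~Kashiwara, \emph{A study of variation of mixed Hodge
  structure}, Publ. RIMS \textbf{22} (1986).

\bibitem[Kaw85]{Kaw85} Y.~Kawamata, \emph{Minimal models and the Kodaira
  dimension of algebraic fiber spaces}, J.~Reine Angew. Math. \textbf{363}
  (1985).

\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model
  program}, Cambridge University Press, 2013.

\bibitem[KP17]{KP17} S.~Kov\'acs and Zs.~Patakfalvi, \emph{Projectivity of the
  moduli space of stable log-varieties and subadditivity of log-Kodaira
  dimension}, J.~Amer. Math. Soc. \textbf{30} (2017).

\bibitem[Ope26a]{Ope26a} OpenAI, \emph{Logarithmic Kodaira dimension and
  whole-fiber variation}, preprint, 2026, github.com/openai/math.

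\bibitem[Ope26b]{Ope26b} OpenAI, \emph{The reverse logarithmic Kodaira
  inequality and additivity}, preprint, 2026, github.com/openai/math.

\bibitem[PW16]{PW16} M.~Popa and L.~Wu, \emph{Weak positivity for Hodge
  modules}, Math. Res. Lett. \textbf{23} (2016).

\bibitem[SZ85]{SZ85} J.~Steenbrink and S.~Zucker, \emph{Variation of mixed
  Hodge structure I}, Invent. Math. \textbf{80} (1985).

\bibitem[Taj16]{Taj16} B.~Taji, \emph{The isotriviality of smooth families of
  canonically polarized manifolds over a special quasi-projective base},
  Compos. Math. \textbf{152} (2016).

\bibitem[Taj23]{Taj23} B.~Taji, \emph{Birational geometry of smooth families of
  varieties admitting good minimal models}, Eur. J.~Math. \textbf{9} (2023).

\bibitem[VZ02]{VZ02} E.~Viehweg and K.~Zuo, \emph{Base spaces of non-isotrivial
  families of smooth minimal models}, Complex geometry (G\"ottingen, 2000),
  Springer, 2002.

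\bibitem[WW18]{WW18} C.~Wei and L.~Wu, \emph{Hyperbolicity for log smooth
  families with maximal variation}, arXiv:1811.07466.

\bibitem[WW20]{WW20} C.~Wei and L.~Wu, \emph{Isotriviality of smooth families
  of varieties of general type}, arXiv:2001.08360.

\bibitem[Zuo00]{Zuo00} K.~Zuo, \emph{On the negativity of kernels of
  Kodaira-Spencer maps on Hodge bundles and applications}, Asian J.~Math.
  \textbf{4} (2000).

\end{thebibliography}

\end{document}
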